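# How many Friedmann universes are in the multiverse?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the locally Friedmann universes produced after eternal inflation, including rare quantum jumps much larger than $H/2\pi$. Earlier estimates omitted these jumps and found about $e^{e^{3N}}$ universes, with the number of e-folds limited by the de Sitter entropy, $N\lesssim S$. We show that the rare jumps replace $S$ by its square root. In the stochastic description of single-field slow roll, we find the size at which a region ceases to be free of curvature perturbations larger than $\delta$. Beyond this size the probability of remaining Friedmann is doubly exponentially small. To leading order in slow roll, the number of universes obeys $\ln\ln{\cal N}\le\delta\sqrt{3S/2}$, and the potential $V\propto\phi^{-4}$ saturates this bound. The square root persists if large perturbations are tolerated on a set of any dimension below three. In quadratic chaotic inflation the count drops from $10^{10^{10^7}}$ to about $10^{10^{10^4}}$.

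## I. Introduction

An eternally inflating universe is very inhomogeneous on the largest scales, but it contains exponentially large parts that look like Friedmann universes [1,2]. Linde and Vanchurin [3] asked how many different parts of this kind there are. They let the inflaton jump by $\pm H/2\pi$ once per e-fold in each Hubble domain and obtained
$$
{\cal N}\sim e^{e^{3N}} . \tag{1}
$$
For $N$ they took the number of e-folds since the end of eternal inflation, when the typical perturbation falls below unity. For $V=m^2\phi^2/2$ this gives $N\sim 1/m$ and ${\cal N}\sim10^{10^{10^7}}$. For a general potential they used the bound $N\lesssim S_{\rm end}$ of Ref. [4], where $S_{\rm end}$ is the de Sitter entropy at the end of inflation. They noted that the answer depends on how the boundary of eternal inflation is defined.

Dubovsky, Senatore and Villadoro [5] argued that a finite reheating volume cannot exceed $e^{S_{\rm end}/2}$. Lewandowski and Perko [6] computed the largest mean volume in chaotic inflation, which again corresponds to $N\sim1/m$ in the quadratic model. The work closest to ours is that of Winitzki [7]. Using the fact that an upward jump of the field leads to a black hole [8], he calculated the mean number of e-folds after the last such jump along one comoving worldline. In the quadratic model he found about $10^5$.

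A universe, however, is a whole region. After $k$ e-folds it contains $e^{3k}$ Hubble domains, and a jump that is negligibly rare for one worldline may be certain to occur in some of them. Weighing a Gaussian tail against the number of domains is a familiar step in studies of primordial black holes [9] and Higgs vacuum stability [10]. Guleryuz [11] recently compared worldlines with regions in the context of trans-Planckian censorship. Here we show that this competition fixes the size and the number of Friedmann universes, and that it turns the linear entropy bound into a sharp square-root bound.

In Sec. II we describe the model and define what is counted. In Sec. III we find the largest size of a Friedmann universe. In Sec. IV we derive the number of universes and the entropy bound, and give examples. In Sec. V we estimate the consequences for an observer in a universe with a cosmological constant. Sec. VI contains our conclusions.

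## II. Counting the universes with large jumps included

We use reduced Planck units and label the inflaton by $n$, the number of e-folds of classical rolling that remain. The spectrum of curvature perturbations and the de Sitter entropy are
$$
P(n)=\frac{V^3}{12\pi^2V'^2},\qquad S(n)=\frac{24\pi^2}{V},\qquad \frac{dS}{dn}=-\frac2P . \tag{2}
$$
Let $n_E$ be the boundary of eternal inflation, so that $P\le1$ for $0\le n\le n_E$ and $P(n_E)=1$. For convenience we set $P=1$ for $n>n_E$. We assume only that the tilt is bounded, $|d\ln P/dn|\le\kappa$. Integrating (2) with $P\le 1$ gives $n_E\le S_{\rm end}/2$, which is the bound of Ref. [4].

Start with one Hubble domain, a comoving unit cube, in which $n_0=N\le n_E$. At step $k=1,2,\dots$ divide space into cubic cells of side $e^{-k}$. In each cell the field jumps by $(H/2\pi)\xi_k$, which shifts $n$ by $\sqrt P\,\xi_k$. At leading order in slow roll, the stochastic evolution [12] with a step of one e-fold is
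$$
n_k(x)=n_{k-1}(x)-1+\zeta_k(x),\qquad \zeta_k(x)=\sqrt{P(n_{k-1}(x))}\;\xi_k(x). \tag{3}
$$
Here $\zeta_k$ is the curvature perturbation produced on the scale $e^{-k}$. A point reheats when $n_k\le0$.

The jumps at different steps are independent. At each step they form a centered stationary Gaussian field on the lattice of cells, with covariance $\rho(j)$ satisfying
$$
\rho(0)=1,\qquad R\equiv\sum_{j\in\mathbb Z^3}(1+|j|)\,|\rho(j)|<\infty . \tag{4}
$$
This covers independent jumps, as well as the correlations obtained by splitting the vacuum spectrum into smooth momentum shells.

Fix an amplitude $0<\delta<1$ and call a jump *large* if $|\zeta_k|>\delta$. A point is *active* at step $k$ if it has neither reheated nor had a large jump before that step. A cell of step $k$ is *defective* if one of its active points has a large jump at that step. Let $B_k$ be the number of defective cells. For a fixed $0<\gamma\le3$ we call the region a **Friedmann universe** if
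$$
B_k\le\beta\,e^{(3-\gamma)k}\quad\text{for all }k,\qquad \beta=\tfrac14(1-e^{-\gamma}). \tag{5}
$$
We denote this event by $F$. On $F$, the comoving volume lost to large jumps after step $J$ is at most
$$
\sum_{k>J}\beta e^{-\gamma k}\le\tfrac14e^{-\gamma J}. \tag{6}
$$

For $\gamma=3$, condition (5) forbids large perturbations altogether. Smaller $\gamma$ tolerates them on a set of dimension $3-\gamma$. The value $\gamma=1$ has a simple meaning. In a radiation era, black holes formed on the scale $e^{-k}$ gain a factor $e^k$ in relative density before the whole region enters the horizon. Evaporation aside, $\gamma=1$ roughly requires that they do not take over the expansion.

As in Ref. [3], we distinguish universes by the directions of the jumps. The *record* of a universe assigns to each cell the sign of $\xi_k$ if the cell contains an active point, and the symbol $0$ otherwise.

Eternal inflation eventually realizes even the most improbable histories, including arbitrarily large smooth regions. A finite count must therefore refer to the histories that carry the probability. Let ${\cal N}(N)$ be the length of the shortest list of records such that
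$$
\Pr(F\text{ occurs and the record is not on the list})\le\tfrac12 ,
$$
and let ${\cal N}$ be the largest value of ${\cal N}(N)$ for $N\le n_E$. Any other fixed number between 0 and 1 in place of $1/2$ gives the same results. For equally probable histories, as in Ref. [3], this is ordinary counting up to a factor of two.

The theorems below concern the model (3). We expect its Gaussian tail to be physically reliable for the following reason. A jump with $|\zeta|\sim\delta$ moves the field by less than one e-fold of classical rolling, and its gradient energy is of order $\dot\phi^2\ll V$. The exponent $\delta^2/2P$ should thus receive only small relative corrections, controlled by $f_{NL}\zeta\ll1$ [13]. We do not prove this last statement.

Throughout, $C$ and $c$ denote positive constants that may change from line to line. These constants, and the meaning of "large $N$", depend only on $\delta,\gamma,\kappa$ and $R$, and not otherwise on the potential.

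## III. Size of a Friedmann universe

A rough estimate gives the answer. The field reaches the value $n$ at step $k\approx N-n$, when a fraction of about $e^{-\delta^2/2P(n)}$ of the cells becomes defective. Condition (5) then requires $\delta^2/2P(n)>\gamma(N-n)$ for every $n$. This suggests the critical size
$$
N_F=\min_{n\ge0}\left[n+\frac{\delta^2}{2\gamma P(n)}\right]. \tag{7}
$$
Since the field moves in finite steps, we also define $\bar N_F$ by the same formula with $P(n)$ replaced by $P_-(n)$, the minimum of $P$ on $[n,n+2]$. Then
$$
N_F\le\bar N_F\le e^{2\kappa}N_F .
$$
The two coincide if $P$ is nondecreasing in $n$, that is, for a red spectrum.

The estimate ignores spatial correlations and the effect of earlier jumps on the amplitude of later ones. Nevertheless it is accurate.

**Theorem 1.** *There is a constant $C$ such that the following hold for large $N\le n_E$.*

*(a) If $N\le N_F-C\ln N$, then $\Pr(F)\ge1-1/N$.*

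*(b) If $N>\bar N_F+s$ with $s\ge C\ln N$, then $\Pr(F)\le\exp(-e^{\gamma s/5})$.*

### A. Two auxiliary estimates

It is useful to have a process defined at all points and all times. Let $z_k$ be $\sqrt{P(\tilde n_{k-1})}\,\xi_k$ clipped to the interval $[-\delta,\delta]$, with $z_k=0$ once $\tilde n_{k-1}\le0$. Put
$$
\tilde n_k=N-k+M_k,\qquad M_k=z_1+\dots+z_k .
$$
At a point active at step $k$ we have $\tilde n_{k-1}=n_{k-1}$. Each step lowers $\tilde n$ by an amount between $1-\delta$ and $1+\delta$. Hence no point is active after step $K=\lceil N/(1-\delta)\rceil$.

The first $k$ grids cut the unit cube into at most $(1+e+\dots+e^k)^3\le8e^{3k}$ *boxes*. The history up to step $k$ is the same at all points of a box.

**Lemma 1.** *Fix $C_0\ge0$ and let $N\le\bar N_F+C_0\ln N$. Then for every point $x$, every $k\le K$ and every real $\lambda$,*
$$
\langle e^{\lambda M_k(x)}\rangle\le N^{C\lambda^2}, \tag{8}
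$$
*where $C$ also depends on $C_0$.*

*Proof.* For $0\le n<\bar N_F$, the definition of $\bar N_F$ gives
$$
P(n)\le e^{2\kappa}P_-(n)\le\frac{e^{2\kappa}\delta^2}{2\gamma(\bar N_F-n)} .
$$
Also $\bar N_F-\tilde n_j\ge(1-\delta)j-C_0\ln N$. So the variance of the unclipped jump at step $j+1$ is bounded by a deterministic number $v_j$. We may take $v_j=1$ for $(1-\delta)j\le C_0\ln N+1$, and $v_j=C/[(1-\delta)j-C_0\ln N]$ afterwards. Thus $\sum_{j<K}v_j\le C\ln N$.

Given the past, $z_{j+1}$ is symmetric and no larger in modulus than the unclipped jump. The conditional mean of $e^{\lambda z_{j+1}}$ therefore equals that of $\cosh\lambda z_{j+1}$, which is at most $e^{\lambda^2v_j/2}$. Iterating gives (8). ∎

Next we deal with correlations. Take cells from one coset of the sublattice $a\mathbb Z^3$. By (4), the off-diagonal entries in each row of their covariance matrix have absolute sum at most $R/a$. Its eigenvalues therefore lie in
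$$
[1-R/a,\;1+R/a]. \tag{9}
$$
For an arbitrary set of cells the eigenvalues are at most $R$.

**Lemma 2.** *Take $m$ cells of one step and let $0\le t\le\sqrt{6N}$. The number of these cells with $|\xi|>t$ stochastically dominates a binomial variable with mean*
$$
\mu\ge cN^{-7/2}\,m\,e^{-t^2/2}.
$$

*Proof.* Let $a=\lceil12RN\rceil$. Some coset of $a\mathbb Z^3$ contains at least $m/a^3$ of the cells. By (9), on these cells we may write $\xi=\sigma Z+\xi'$ with $\sigma^2=1-1/(12N)$. Here the $Z$'s are independent standard normal variables, and $\xi'$ is a Gaussian vector independent of them.

Given $\xi'$, the events $|\xi|>t$ are independent. Shifting a centered Gaussian can only decrease the probability of $[-t,t]$, so each event has probability at least $\Pr(|Z|>t/\sigma)$. Since $t^2/\sigma^2\le t^2+1$, this is at least $cN^{-1/2}e^{-t^2/2}$. ∎

### B. Below the critical size

We prove part (a). Consider a box that is active at step $k$. Given the past, it has a large jump with probability at most
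$$
e^{-\delta^2/2P(\tilde n_{k-1})}\le e^{-\gamma(N_F-\tilde n_{k-1})}=e^{-\gamma(N_F-N+k-1)}\,e^{\gamma M_{k-1}} .
$$
Every defective cell contains such a box. Summing over boxes and using (8), we get
$$
\langle B_k\rangle\le N^Ce^{(3-\gamma)k}e^{-\gamma(N_F-N)} .
$$
Markov's inequality and a sum over $k\le K$ give
$$
1-\Pr(F)\le N^Ce^{-\gamma(N_F-N)},
$$
which proves (a). ∎

### C. Above the critical size

We prove part (b). Since $N>\bar N_F+s$, there is an $n_*\ge0$ such that
$$
\frac{\delta^2}{2P(n)}\le\gamma(N-s-n_*)\equiv\frac{t^2}{2}\qquad\text{for } n_*\le n\le n_*+2 . \tag{10}
$$
In particular $N-n_*>s$ and $t^2\le6N$.

The region could avoid defects by passing through this interval early, while it still has few cells. We first show that this is extremely unlikely.

Put $J=\lceil s/4\rceil$ and $k_*=\lfloor N-n_*-s/2\rfloor\ge J$. Let $A$ be the set of points with no large jump in the first $J$ steps. For $j>J$ define
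$$
X_j=\int_Az_j\,d^3x .
$$
Given the past, $X_j$ is an odd function of the jumps at step $j$, so it has mean zero. Because $P\le1$, it is Lipschitz in these jumps, with squared constant at most $8e^{3j}\cdot e^{-6j}$.

We use Gaussian concentration [14]: an $L$-Lipschitz function of independent standard normal variables falls below its mean by $u$ with probability at most $e^{-u^2/2L^2}$. Our covariance matrix has norm at most $R$. Hence the event $G$ that $X_j\ge-1/K$ for all $J<j\le k_*$ satisfies
$$
1-\Pr(G)\le K\exp\left(-\frac{e^{3s/4}}{16RK^2}\right). \tag{11}
$$

Suppose that both $F$ and $G$ occur. Then $|A|\ge3/4$ by (6). The function $Y=M_{k_*}-M_J$ obeys $Y\le N$ and $\int_AY\,d^3x\ge-1$. For the subset $A'\subset A$ on which $Y\ge-4$, it follows that
$$
-1\le N|A'|-4\left(\tfrac34-|A'|\right),\qquad\text{so}\qquad |A'|\ge\frac{2}{N+4}\ge\frac1N .
$$
On $A'$ we have
$$
\tilde n_{k_*}\ge N-k_*-J-4\ge n_*+s/4-5>n_*+2 .
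$$

By (6), later large jumps remove a volume of at most $\frac14e^{-\gamma s/4}\le1/(2N)$ from $A'$. The remaining points descend in steps shorter than 2. Each of them is therefore active, with $n_{k-1}\in[n_*,n_*+2]$, at some step $k$ with $k_*<k\le K$.

Let $W_k$ be the set of all points active at step $k$ with $n_{k-1}$ in this interval. We have shown that on $F\cap G$,
$$
|W_k|\ge\frac1{2NK}\qquad\text{for some } k \text{ with } N-n_*-s/2\le k\le K. \tag{12}
$$

Now fix $k$ in this range and condition on the earlier steps, which determine $W_k$. If $|W_k|\ge1/(2NK)$, then $W_k$ meets at least $e^{3k}/(2NK)$ cells. By (10), each of these cells is defective if $|\xi_k|>t$. Lemma 2 shows that $B_k$ dominates a binomial variable with mean
$$
\mu\ge N^{-6}e^{3k-t^2/2}\ge N^{-6}e^{\gamma s/2}\,e^{(3-\gamma)k}.
$$
For $s\ge C\ln N$, condition (5) requires $B_k\le\mu/2$. By the Chernoff bound this has probability at most $e^{-\mu/8}$. Summing over $k$ and adding (11), we obtain
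$$
\Pr(F)\le K\exp\left(-\frac{e^{\gamma s/2}}{8N^6}\right)+K\exp\left(-\frac{e^{3s/4}}{16RK^2}\right).
$$
Since $\gamma\le3$, this is less than $\exp(-e^{\gamma s/5})$ when $s\ge C\ln N$ with $C$ large enough. ∎

The transition is very abrupt. For $s\ge C\ln S_{\rm end}$, the bound in (b) is far below $e^{-S_{\rm end}}$, the accuracy at which the semiclassical description is usually trusted [4,5]. Even $e^{S_{\rm end}}$ attempts would almost certainly fail to produce one Friedmann universe of this size.

## IV. Number of universes produced by eternal inflation

### A. The count

**Theorem 2.** *For large $N_F$,*
$$
3N_F-C\ln N_F\le\ln\ln{\cal N}\le3\bar N_F+C\ln\bar N_F . \tag{13}
$$
*In particular, for a red spectrum, $\ln\ln{\cal N}=3N_F+O(\ln N_F)$.*

*Proof of the upper bound.* By Theorem 1(b), ${\cal N}(N)=0$ for $N>\bar N_F+C\ln N$. Bounded $N$ allows only a bounded number of records. In the remaining range, (8) with $\lambda=4$ gives
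$$
\Pr(\tilde n_{k-1}(x)>0)\le\min\{1,\;N^Ce^{-4(k-1-N)}\}.
$$
Multiplying by $8e^{3k}$ and summing over $k$, we see that the mean number of nonzero symbols in the record is at most $N^Ce^{3N}$. By Markov's inequality their number is at most $\nu=N^{C+1}e^{3N}$, with probability at least $1-1/N$.

Each nonzero cell meets a nonzero cell of the previous step, where the initial cube counts as step 0. Each cell meets at most 64 cells of the next step. Such a record can therefore be encoded, step by step, in a string of $64(\nu+1)$ symbols from $\{+,-,0\}$. Thus ${\cal N}(N)\le3^{64(\nu+1)}$.

*Proof of the lower bound.* Take $N=N_F-C\ln N_F$, so that Theorem 1(a) applies. This $N$ is admissible, because (7) gives $N_F\le n_E+\delta^2/2\gamma$.

Let $k_0=\lfloor N-C'\ln N\rfloor$. For large $C'$, (8) with $\lambda=-1$ gives $\Pr(\tilde n_{k_0-1}(x)\le0)\le1/N$. By Markov's inequality, such points fill more than a quarter of the cube with probability at most $4/N$. On $F$, large jumps remove at most another quarter. So with probability at least $1-5/N$, the region is Friedmann and its record has at least $e^{3k_0}/2$ nonzero cells at step $k_0$.

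Fix any such record and let $a=\lceil2R\rceil$. Some coset of $a\mathbb Z^3$ contains $m\ge e^{3k_0}/(2a^3)$ of these cells. By (9), the joint density of their jumps is at most $\pi^{-m/2}e^{-|\xi|^2/3}$. Integrating over the orthant specified by the signs, we find that the record has probability at most $(\sqrt3/2)^m$. Therefore
$$
{\cal N}(N)\ge\left(\tfrac12-\tfrac5N\right)\left(2/\sqrt3\right)^m . \qquad ∎
$$

Thus the form of Eq. (1) survives, but $N$ is given by (7). The boundary of eternal inflation no longer sets the answer.

### B. The entropy bound

The size $\bar N_F$ cannot be large unless the entropy grows quickly. Let $N'=\min(\bar N_F,n_E)$, so that $\bar N_F\le N'+\delta^2/2\gamma$. For $0\le n\le N'$,
$$
-\frac{dS}{dn}=\frac2{P(n)}\ge\frac{2e^{-2\kappa}}{P_-(n)}\ge e^{-2\kappa}\,\frac{4\gamma}{\delta^2}\,(N'-n).
$$
In words, the entropy produced per e-fold must grow in proportion to the number of e-folds already elapsed. Integration gives $S_{\rm end}\ge2\gamma e^{-2\kappa}N'^2/\delta^2$. Together with (13), this proves our main bound.

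**Theorem 3.** *For every potential of the class considered in Sec. II,*
$$
\bar N_F\le e^{\kappa}\delta\sqrt{\frac{S_{\rm end}}{2\gamma}}+\frac{\delta^2}{2\gamma},\qquad
\ln\ln{\cal N}\le3e^{\kappa}\delta\sqrt{\frac{S_{\rm end}}{2\gamma}}+C\ln S_{\rm end}. \tag{14}
$$
*For a red spectrum the factor $e^\kappa$ can be omitted.*

For $\gamma=3$ and small tilt, this reads $N\le\delta\sqrt{S_{\rm end}/6}$ and $\ln\ln{\cal N}\le\delta\sqrt{3S_{\rm end}/2}$ to leading order.

Neither the square root nor its coefficient can be improved. Consider a potential of the intermediate inflation type [15],
$$
V=\frac{768\pi^2\delta^2}{\gamma\,\phi^4}, \tag{15}
$$
and let inflation end abruptly at $\phi_e\gg1$, for example by a waterfall transition. In terms of $u=\phi^2/8$,
$$
n=u_e-u,\qquad P=\frac{\delta^2}{2\gamma u},\qquad S=\frac{2\gamma u^2}{\delta^2}.
$$
The bracket in (7) then equals $u_e=\delta\sqrt{S_{\rm end}/2\gamma}$ for every $n$.

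We use (15) only for $u\ge\sqrt{u_e}$, where the slow-roll parameters are $O(u_e^{-1/2})$. At smaller $\phi$ we continue the potential with a small constant tilt until $P$ reaches 1. This continuation uses only $O(\sqrt{u_e})$ of the available entropy, which is of order $u_e$, so $S$ stays positive. There the bracket in (7) is at least $n\ge u_e-\sqrt{u_e}$. Hence $N_F\ge u_e-\sqrt{u_e}$, and Theorem 2 gives
$$
\ln\ln{\cal N}=3\delta\sqrt{\frac{S_{\rm end}}{2\gamma}}\;\bigl[1+o(1)\bigr].
$$

### C. Chaotic and new inflation

In many models $P=(y/y_E)^a$ with $a>0$, where $y=n+O(1)$ and $y_E=n_E+O(1)$. Minimizing (7) gives
$$
N_F=\frac{a+1}{a}\left(\frac{a\delta^2}{2\gamma}\right)^{\frac1{a+1}}n_E^{\frac a{a+1}}+O(1). \tag{16}
$$

For $V\propto\phi^p$ one has $a=1+p/2$, and $n_E$ is proportional to the entropy $S_e$ at the boundary of eternal inflation. The result $N\sim S_e$ of Ref. [3] is thus replaced by $N_F\sim S_e^{(p+2)/(p+4)}$. For new inflation with $V=V_0(1-\lambda\phi^4/4)$ one has $a=3$, and $N\sim(\lambda V_0)^{-1/3}$ is replaced by $N_F\sim(\lambda V_0)^{-1/4}$.

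For $V=m^2\phi^2/2$ we have $P=m^2y^2/6\pi^2$, so
$$
N_F\simeq\frac32\left(\frac{6\pi^2\delta^2}{\gamma m^2}\right)^{1/3}. \tag{17}
$$
Take $m=3\times10^{-6}$, as in Ref. [3], with $\delta=1/2$ and $\gamma=3$. Keeping the leading term in (13), we find
$$
N_F\simeq1.2\times10^4,\qquad {\cal N}\sim10^{10^{1.6\times10^4}} . \tag{18}
$$
With $\gamma=1$ the last exponent becomes $2.3\times10^4$.

The first defects appear at $n\simeq2N_F/3$, where $P\sim10^{-5}$. The Friedmann character of the universe is therefore lost far from the regime of eternal inflation, through jumps of more than a hundred standard deviations.

## V. Number of universes in the presence of the cosmological constant

The bound (14) also restricts what a local observer can see. This section gives an order-of-magnitude estimate, based on the horizon calculation of Ref. [3].

Suppose that inflation ends with Hubble constant $H_I$. Suppose also that a flat universe is then dominated by matter with $-1/3<w\le1/3$ until $\Lambda$ takes over. The number of observable Hubble domains on the reheating surface is [3]
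$$
\ln{\cal N}_{\rm obs}\sim\nu\sim\left(\frac{H_I^2}{|\Lambda|}\right)^{\frac{1+3w}{2+2w}}\lesssim H_I^{3/2}|\Lambda|^{-3/4}. \tag{19}
$$
The limit $|\Lambda|^{-3/4}$ of Ref. [3] is reached for $H_I\sim1$.

The observed region, however, spans $N\simeq\frac13\ln\nu$ e-folds, and $S_{\rm end}=8\pi^2/H_I^2$. If this region is Friedmann, (14) requires $H_I\lesssim1/\ln\nu$. Then $\nu(\ln\nu)^{3/2}\lesssim|\Lambda|^{-3/4}$, so
$$
\ln{\cal N}_{\rm obs}\lesssim\frac{|\Lambda|^{-3/4}}{\bigl|\ln|\Lambda|\bigr|^{3/2}} . \tag{20}
$$
The potential (15), followed by prompt reheating to radiation, attains this order of magnitude. For a landscape of $M$ vacua with $|\Lambda|_{\min}\sim1/M$, the exponent $M^{3/4}$ of Ref. [3] is correspondingly divided by $(\ln M)^{3/2}$.

In our own vacuum $H_I$ is already far below $1/\ln\nu$, so (20) adds no restriction there. We make no claim about open universes or stiffer equations of state.

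## VI. Conclusion

The size of a Friedmann universe is set by the rarest jumps that occur anywhere inside it. In the stochastic model of single-field slow roll, we have found this size, Eq. (7), and the corresponding number of universes, Eq. (13). For a red spectrum both $N$ and $\ln\ln{\cal N}$ are determined up to an additive logarithm. The resulting bound, $\ln\ln{\cal N}\lesssim\sqrt{S_{\rm end}}$, replaces the bound linear in $S_{\rm end}$, and it is saturated by $V\propto\phi^{-4}$.

The coefficient in this bound depends on the amplitude $\delta$, on the tolerance $\gamma$, and on our measuring perturbations in bands one e-fold wide. The square root holds for every fixed $\delta<1$ and $\gamma>0$. It does rely on large perturbations occupying a set of dimension less than three. If a fixed fraction of the volume may be nonlinear at each scale, our theorems do not apply. Likewise, they do not restrict the total reheating volume studied in Refs. [5,6], since that volume need not be Friedmann.

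We have not treated several light fields or strongly non-Gaussian jumps. A tail heavier than the Gaussian should make Friedmann universes smaller still, and it would be interesting to find the entropy bound in that case.
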